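# Deciding Circular Pattern Matching with $k$ Edits in Time Subquartic in $k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-Edit Circular Pattern Matching ($k$-Edit CPM) problem asks for the fragments of a length-$n$ text that are within $k$ edits of a rotation of a length-$m$ pattern. Charalampopoulos, Pissis, Radoszewski, Rytter, Waleń and Zuba [STACS 2024] decide whether such a fragment exists in $O(n+(n/m)k^5\log^3k)$ time. They report all starting positions, as interval chains, in $O(n+(n/m)k^6)$ time.

We solve the decision version in $O(n+(n/m)k^{11/3}\log^{O(1)}m)$ time, by a randomized algorithm with one-sided error. We also prove that reporting may require $\Omega(k^4/\log k)$ interval chains when $n=\frac32m$. Hence, in the PILLAR model, deciding is polynomially easier than reporting interval chains.

## 1 Introduction

A circular string has no distinguished first letter, so searching for it means searching for all its rotations at once. With noisy data, a few edits have to be tolerated as well.

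We write $\delta_E(X,Y)$ for the edit distance and $X[i..j)$ for the fragment $X[i]\cdots X[j-1]$. If $P=XY$, then $YX$ is a *rotation* of $P$. A fragment of $T$ within $k$ edits of a rotation of $P$ is a *circular $k$-edit occurrence*, and $\mathsf{CircOcc}_k(P,T)$ collects the starting positions of these fragments.

> **$k$-Edit CPM**
>
> **Input:** A text $T$, a pattern $P$ and an integer $k$, where $1\le k\le m=|P|\le n=|T|$.
>
> **Output:** The set $\mathsf{CircOcc}_k(P,T)$ (**reporting version**), or one of its elements if it is nonempty (**decision version**).

**Related work.** The table lists the main bounds for the standard and the circular problem. Throughout, $\tilde O$ hides factors polylogarithmic in $m$. The closest earlier result is [8], the first bound of the form $O(n+(n/m)\,\mathrm{poly}(k))$ for $k$-Edit CPM. Online algorithms with small space appear in [4].

| $k$-Edit PM | Reference | $k$-Edit CPM | Reference | Version |
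|---|---|---|---|---|
| $O(nk)$ | [12] | $O(nk^2)$ | [5] | reporting |
| $O(n+k^4\,n/m)$ | [9] | $\tilde O(nk)$ | [5] | decision |
| $\tilde O(n+k^{3.5}\,n/m)$ | [7] | $O(n+k^6\,n/m)$ | [8] | reporting |
| $\tilde O(n+k^{3}\,n/m)$ | [11] | $\tilde O(n+k^5\,n/m)$ | [8] | decision |
| | | $\tilde O(n+k^{11/3}\,n/m)$ | **This work** | decision |

**Our result.**

**Theorem 1.** *The decision version of $k$-Edit CPM can be solved by a randomized algorithm in $O(n+(n/m)k^{11/3}\log^{O(1)}m)$ time. A returned position is always correct. If $\mathsf{CircOcc}_k(P,T)\neq\emptyset$, a position is returned with probability at least $1/2$.*

Repetition reduces the error probability as usual. The time is linear for $k\le m^{3/11-\varepsilon}$, compared with $k\le m^{1/5-\varepsilon}$ in [8].

Ideally, both versions would match the $k^3$ dependence of [11]. For reporting in the format of [8], this is impossible. That format is a union of *interval chains*, which are sets $\bigcup_{i=0}^{a}(I+id)$ for an integer interval $I$ and integers $a,d\ge0$.

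**Theorem 2.** *For infinitely many $k$, there are $P$ and $T$ with $n=\frac32m$ such that writing $\mathsf{CircOcc}_k(P,T)$ as a union of interval chains takes $\Omega(k^4/\log k)$ chains, even if their differences may vary.*

These instances have $m\gg k^4$, so Theorem 2 is not a superlinear time bound for explicitly given strings. We do not improve the reporting algorithm, and we leave open whether the decision exponent can be lowered to $3$.

**The PILLAR model.** In this model [6], strings are accessed through unit-cost operations on fragments: extraction, length, letter access, longest common prefix or suffix, and internal pattern matching (IPM).

**Theorem 3.** *If $n\le3m$, the decision version of $k$-Edit CPM can be solved in $\tilde O(k^{11/3})$ time in the PILLAR model, with the guarantees of Theorem 1.*

For explicit strings, each operation takes constant time after linear preprocessing [6]. Theorem 1 follows by applying Theorem 3 to $O(n/m)$ fragments of $T$ of length at most $3m$ that contain all fragments of length at most $2m$.

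**Our approach.** An occurrence $T[p..p')$ is *anchored* at $i$ if $\delta_E(T[p..i),Y)+\delta_E(T[i..p'),X)\le k$ for some factorization $P=XY$.

**Lemma 4** ([5, Section 4], as stated in [8]). *Given an interval of at most $k$ positions of $T$, one can find an occurrence anchored in it, if there is one, in $O(k^2\log^3k)$ time in the PILLAR model.*

As in [8], we first reduce to strings that are $O(k)$ edits away from a common period of length $q$.

For $q\le k^{1/3}$, an alignment factors through the periodic string except where an edit of the pattern meets an edit of the text. We run a dynamic program over these meetings.

For $q>k^{1/3}$, we cut the alignment at random lines, where it is likely to be synchronized with the period, and maintain the pieces in a tree. The expensive pieces require many Landau–Vishkin computations on nearly identical inputs. We perform these together by fast matrix multiplication.

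Grouping shifts into bands, weighing a band by the pairs of edits that meet in it, and maintaining products of Monge matrices are ideas from [7, 11]. The term *rail* is from [11].

## 2 Reduction of $k$-Edit CPM to the PeriodicCut Problem

Let $n\le3m$. We assume that $k$ exceeds a large constant, since otherwise [8] suffices. We also assume $m\ge k^2$, since otherwise $O(k)$ calls to Lemma 4 cover all anchors. We write $Q^\infty$ for the two-way infinite string with $Q^\infty[i]=Q[i\bmod|Q|]$.

The *alignment graph* of $X$ and $Y$ has a vertex $(x,p)$ in each *row* $x$ and *column* $p$. The *diagonal* of this vertex is $p-x$. It is joined to $(x+1,p)$ and $(x,p+1)$ at cost 1. It is joined to $(x+1,p+1)$ at cost 0 if $X[x]=Y[p]$, and at cost 1 otherwise. We treat all edges as **undirected**.

**Fact 5.** *Let $x\le x'$. If $p\le p'$, then $\mathrm{dist}((x,p),(x',p'))=\delta_E(X[x..x'),Y[p..p'))$, and a monotone path attains this distance. If $p>p'$, the distance is $(x'-x)+(p-p')$.*

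*Proof.* Paths with these costs exist. Fix $(x,p)$ and extend the stated value symmetrically to $x'<x$. By the standard properties of the edit distance table, this value changes along any edge by at most the cost of that edge. ∎

Accordingly, we let a fragment of negative length $-t$ have edit distance $|X|+t$ from $X$. This applies in particular to $Q^h$ with $h<0$.

A circular occurrence is a path from a row $x=O(m)$ to row $x+m$ in the graph of $P^\infty$ and $T$. It is anchored where it meets a row divisible by $m$. If we know its diagonal up to $O(k)$, then $O(1)$ calls to Lemma 4 find an occurrence. We call this *testing* the diagonal. Every position that we return comes from Lemma 4, so it is correct.

Let a two-way infinite string $V$ come with an alignment to $Q^\infty$ of cost $O(k)$, and let $\varphi(x)$ be the first column of this alignment in row $x$. Position $x$ is a *defect* if the alignment has positive cost between $(x,\varphi(x))$ and $(x+1,\varphi(x+1))$. We always count defects with this cost as multiplicity. At other positions, $V[x]=Q^\infty[\varphi(x)]$ and $\varphi(x+1)=\varphi(x)+1$.

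The *phase* of $x$ is $\varphi(x)\bmod|Q|$. We index $V$ so that $\varphi(x)=x\pm O(k)$. For a second such string $U$, we write $\psi$ instead of $\varphi$.

> **PeriodicCut**
>
> **Input:** A primitive string $Q$ of length $q\le m/(128k)$, and two-way infinite strings $V,U$ with at most $62k$ defects in total, at positions of absolute value $O(m)$. Each string contains two runs of $2k+1$ copies of its own sentinel letter. The rectangle $\Omega$ spans the parts of $V$ and $U$ between the runs, together with the innermost $k$ letters of each run.
>
> A *solution* is a monotone path of cost at most $k$ in the graph of $V$ and $U$ that meets $\Omega$ and leads from some row $x$ (the *cut*) to row $x+m$.
>
> **Output:** A list of $O(k^{5/3})$ diagonals, one of which is within $O(k)$ of a solution, if a solution exists.

A solution lies entirely in $\Omega$, as otherwise it would consume more than $k$ sentinels.

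**Lemma 6** ([6, Lemmas 6.4, 5.21 and 5.24 of the full version] and [11]). *Let $\lfloor m/2\rfloor\le|X|\le m$. In $\tilde O(k^3)$ time in the PILLAR model, we can compute one of the following:*

1. *$O(k)$ intervals of length $k$ that contain the starts of all $k$-edit occurrences of $X$ in $T$;*
2. *a primitive $Q$ with $|Q|\le|X|/(128k)$ such that $X$ is fewer than $8k$ edits away from a fragment of $Q^\infty$.*

Here the analysis of [6] either returns $Q$ or certifies that the intervals exist. In the latter case, the $\tilde O(k^3)$-time algorithm of [11] lists the occurrences.

**Lemma 7.** *In $\tilde O(k^3)$ time in the PILLAR model, we can find a circular occurrence or construct at most two instances of PeriodicCut. Testing a diagonal within $O(k)$ of a solution yields a circular occurrence. If $\mathsf{CircOcc}_k(P,T)\ne\emptyset$, then with constant probability an occurrence is found or an instance has a solution.*

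*Proof.* We follow the outline of the reduction in [8]. Split $P$ into halves $P_1P_2$. By symmetry, consider the rotations that contain $P_1$, which are fragments of $P_2P_1P_2$.

Call $X$ *sparse* if Lemma 6 returns outcome 1. All rotations that contain a given sparse fragment are handled by $O(k)$ tests. We may thus assume that $P_1$ is not sparse.

Binary search gives a non-sparse prefix of $P_1P_2$, containing $P_1$, that either equals $P_1P_2$ or becomes sparse when extended by one letter. Find a suffix of $P_2P_1$ in the same way, and let $V_0$ be the union of these two fragments. After $O(k)$ tests, only the rotations inside $V_0$ remain.

The two alignments given by outcome 2 have fewer than $16k$ edits in total. Hence some fragment of $P_1$ of length at least $m/(64k)$ is unedited in both. By the Fine–Wilf lemma, the two primitive periods are rotations of each other. Gluing the alignments there shows that $V_0$ is within $16k$ edits of a fragment of $Q^\infty$. A remaining occurrence $T[p..p')$ is therefore within $17k$ edits of such a fragment.

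Sample a length-$2q$ fragment of $V_0$ and one of $T$. With constant probability, both are unedited parts of these alignments. IPM then locates in each sample a copy of $Q$ that is aligned with a copy in $Q^\infty$.

From these copies, run the Landau–Vishkin algorithm against $Q^\infty$ in both directions, with threshold $17k$. This aligns $V_0$ at cost at most $16k$. It also aligns a maximal fragment $U_0$ of $T$, which contains $T[p..p')$, at cost at most $34k$. If a step fails, we abandon the instance.

Extend $V_0$ and $U_0$ periodically in both directions, and replace the $2k+1$ letters on each side by sentinels. This gives $V$ and $U$, with at most $58k+4\le62k$ defects.

Given a solution, replace the sentinels of $V$ by the corresponding letters of $P^\infty$ and drop the sentinels of $U$. Sentinels match nothing, so the cost does not increase. We obtain a circular occurrence whose diagonal we know up to $O(k)$. ∎

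Longest common prefix and suffix queries among $V$, $U$ and $Q^\infty$ reduce to $O(1)$ PILLAR operations. Only positions of absolute value $O(m)$ will matter.

## 3 Profiles and Rails

The *forward profile* $G_z(y)$ of a vertex $z$ is its distance to the set of rows $\ge y$. It is nondecreasing and 1-Lipschitz in $y$. The *backward profile* $F_z(y)$ is the distance to the rows $\le y$. We store profiles by their steps.

A solution passes through a vertex $z\in\Omega$ in row $x_z$ exactly when $F_z(x)+G_z(x+m)\le k$ for some $x\in[x_z-m..x_z]$.

The Landau–Vishkin algorithm (LV) [12], with source $z$ and threshold $e$, takes $O(e^2)$ time. It finds the furthest vertex on each diagonal for each cost up to $e$. This gives the profile up to value $e$, and $\tilde O(1)$-time access to all distances from $z$ that are at most $e$.

A matrix is *Monge* if $D[i,j]+D[i',j']\le D[i,j']+D[i',j]$ whenever $i<i'$ and $j<j'$. Min-plus products, denoted by $\otimes$, preserve this property.

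By planarity, the distances between two sides of a rectangle in an alignment graph form a Monge matrix when the sides are suitably oriented. Klein's multiple-source shortest paths structure [10] gives $\tilde O(1)$-time access to them, after preprocessing in time near-linear in the area.

**Lemma 8** (folklore). *Let $D$ be a nonnegative integer $s\times t$ Monge matrix with $\tilde O(1)$-time access.*

- *(a) The lower envelope of the functions $i\mapsto D[i,j]+e$ can be maintained under insertions of pairs $(j,e)$. An insertion, or an evaluation of any past version, takes $\tilde O(1)$ time.*
- *(b) Given nondecreasing functions $G_1,\dots,G_t$ with values in $[0..k]\cup\{\infty\}$, the $s$ functions $\min_j(D[i,j]+G_j)$ can be computed up to value $k$ in $\tilde O((s+t)k)$ time.*
- *(c) The min-plus product of two $N\times N$ matrices, one of which is Monge, takes $\tilde O(N^2)$ time.*

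*Proof.* The difference of two functions in (a) is monotone, so we can use a persistent Li Chao tree. Each node of a balanced tree over the indices $i$ keeps the function that is better at its midpoint. It passes the other function to the only child where that function can still win.

For (b), insert the pairs $(j,e)$ in decreasing order of $\sup\{y:G_j(y)\le e\}$. Each $y$ then corresponds to a version, and each output step is found by binary search. For (c), apply (a) once per row or column. ∎

A vertex $(x,p)$ is *synchronized*, on *rail* $\ell$, if $\psi(p)-\varphi(x)=\ell q$. The *port* of rail $\ell$ in row $x$ is the first vertex of that row with $\psi(p)\ge\varphi(x)+\ell q$. Its port in column $p$ is the first vertex of that column with $\varphi(x)\ge\psi(p)-\ell q$.

If the rows and columns between two vertices contain $w$ defects, the triangle inequality through $Q^\infty$ gives

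$$\mathrm{dist}((x,p),(x',p'))\le w+|\psi(p)-\varphi(x)-\ell q|+|\psi(p')-\varphi(x')-\ell q|.\tag{1}$$

At a port, the corresponding absolute value is at most the multiplicity of the defect at the preceding position. So the distance between two ports of one rail is linear in the number of nearby defects.

Call an edge *clean* if it has cost 0 and consumes no defect. As $Q$ is primitive, $q$ consecutive clean edges end in a synchronized vertex. That vertex is a port of both its row and its column. A row or column spanned by a solution is *good* if the solution has such a vertex in it, and *bad* otherwise.

**Observation 9.** *A solution has at most $64kq\le m/2$ bad rows and at most $64kq$ bad columns.*

*Proof.* At most $63k$ edges are not clean. So at most $(63k+1)q$ vertices are not preceded by $q$ clean edges. ∎

## 4 Short-Period Case of PeriodicCut

**Lemma 10.** *If $q\le k^{1/3}$, PeriodicCut can be solved in $\tilde O(k^{11/3})$ time in the PILLAR model.*

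We start with two properties of periodic strings.

**Lemma 11.**

- *(a) For any $X$ and $L$, the function $h\mapsto\delta_E(X,Q^\infty[0..L+hq))$ is convex and $q$-Lipschitz.*
- *(b) A shortest monotone path with at least $2q^2$ edges that consumes no defect has a synchronized vertex. This also holds with $V$ or $U$ replaced by $Q^\infty$.*

*Proof.* (a) Let $d(i,j)=\delta_E(X,Q^\infty[i..j))$. Periodicity and the Monge property give

$$2d(0,L)=d(0,L)+d(q,L+q)\le d(0,L+q)+d(q,L)=d(0,L+q)+d(0,L-q).$$

The Lipschitz bound is immediate.

(b) Otherwise $\psi(p)-\varphi(x)$ stays strictly between two consecutive multiples of $q$, so the cost is below $2q$ by (1). But every $q$ consecutive edges include one of cost 1, so the cost is at least $2q$. ∎

Let $M=3q^2$. For each defect $t$ of $V$, *mark* the rows $t-m$, $t$ and $t+m$. For each defect of $U$, mark its column. On each axis, form maximal groups of marks in which consecutive marks are at most $4M$ apart.

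A group with extreme marks $t\le t'$ defines a *cluster*: the interval $[t-M..t'+1+M]$, extended by fewer than $q$ positions at each end so that both ends have phase 0. The *gaps* between clusters have length at least $M$. A gap extended by $M$ on both sides contains no defect.

A *box* is the product of a row cluster and a column cluster. The vertices on its top and left sides are *entries*. Those on its bottom and right sides are *exits*.

**Lemma 12.** *Let $\pi$ be a shortest monotone path from $(x,p)$ to $(x',p')$ with no edge inside a box. For some fragment $S$ of $Q^\infty$, the cost of $\pi$ is at least $\delta_E(V[x..x'),S)+\delta_E(S,U[p..p'))$. If $\pi$ starts or ends at a synchronized vertex, then $S$ starts or ends, respectively, with the phase of that vertex.*

*Proof.* An edge that consumes a defect of $V$ has an endpoint outside the column clusters. Hence at least $M$ edges separate it from any edge that consumes a defect of $U$.

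By Lemma 11(b), we can therefore cut $\pi$ at synchronized vertices so that each part consumes defects of at most one string. For each part, take a defect-free one of its two fragments. The phases agree at the cuts, so these fragments concatenate to the required $S$. ∎

**Lemma 13.** *If a solution exists, then some solution is a shortest path and meets a box.*

*Proof.* Take a solution that is a shortest path from $(x,p)$ to $(x+m,p')$. Suppose it meets no box, and let $S$ be given by Lemma 12.

Suppose neither $x$ nor $x+m$ is within $M$ of a defect of $V$. An optimal alignment of $V[x..x+m)$ with $S$ has a synchronized vertex within its first $2q^2$ edges, and one within its last $2q^2$ edges. Translate the part before the former and the part after the latter by $(q,q)$. Reconnect them to the middle part along zero-cost diagonals. By Fact 5,

$$\delta_E(V[x+q..x+q+m),S)\le\delta_E(V[x..x+m),S).$$

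Repeat until $x$ or $x+m$ is within $M$ of a defect. The sentinels force this to happen inside $\Omega$. Both rows then lie in clusters.

Move $U[p..p')$ in the same way until $p$ or $p'$ lies in a cluster. The two fragments are still within distance $k$, through $S$. A shortest path for them starts or ends in a box. ∎

**Light bands.** In this section, *band* $i$ consists of the diagonals $[ik..(i+2)k]$. Every solution lies in a band. The *load* of band $i$ counts the pairs of a row mark $t$ and a column mark $t'$ with $|t'-t-ik|\le ck$, for a large constant $c$.

The loads sum to $O(k^2)$. We output a diagonal of each of the $O(k^{5/3})$ bands with load above $k^{1/3}$. Bands with load 0 meet no box, and we skip them.

Fix a remaining band, and consider only the boxes that meet it. Let such a box have $a$ row marks and $b$ column marks.

Since $k^{1/3}M=O(k)$, every vertex of the box has $\min(a,\lfloor k^{1/3}\rfloor+1)$ of the row marks within distance $O(k)$, and likewise for the columns. This forces $a,b\le k^{1/3}$. The box thus has sides $O(aq^2)$ and $O(bq^2)$, both $O(k)$, and the products $ab$ over all boxes sum to at most the load. The bound on the load also gives the following.

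(★) If row $y$ is within $M$ of a row cluster, then at most $k^{1/3}$ defects of $U$ lie within $O(k)$ of column $y+ik$.

**Paths between boxes.** Let a box $B$ have top-left corner $(x_B^-,p_B^-)$ and bottom-right corner $(x_B^+,p_B^+)$. Write $B\prec B'$ if both clusters of $B'$ come strictly after those of $B$. Define

$$A_x(y,L)=\delta_E(V[x..y),Q^\infty[0..L)),\qquad \beta_p(L)=\min_{p'\ge p}\delta_E(Q^\infty[0..\max(L,0)),U[p..p')).$$

Thus $\beta_p$ is the forward profile of $(0,p)$ in the graph of $Q^\infty$ and $U$. For an exit $z=(x,p)$ of $B$ and an entry $z'=(x',p')$ of $B'\succ B$, let

$$\mathsf{out}(z,h)=\begin{cases}\delta_E(U[p..p_B^+),Q^h)&z\text{ on the bottom side,}\\ \delta_E(V[x..x_B^+),Q^{-h})&z\text{ on the right side,}\end{cases}$$

$$\mathsf{in}(z',h)=\begin{cases}\delta_E(U[p_{B'}^-..p'),Q^h)&z'\text{ on the top side,}\\ \delta_E(V[x_{B'}^-..x'),Q^{-h})&z'\text{ on the left side,}\end{cases}$$

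$$\mathsf{mid}_{B,B'}(h)=\min_{g\in\mathbb Z}\big(\delta_E(V[x_B^+..x_{B'}^-),Q^{g+h})+\delta_E(U[p_B^+..p_{B'}^-),Q^g)\big),$$

$$\Gamma_B(h,y)=\min_{L\in\mathbb Z}\big(A_{x_B^+}(\max(y,x_B^+),L+hq)+\beta_{p_B^+}(L)\big).$$

All four functions are $q$-Lipschitz in $h$. The function $\mathsf{mid}$ is convex by Lemma 11(a), and $\Gamma_B$ is nondecreasing in $y$. Let $h_B=c'(a+b)q$ for a large constant $c'$.

**Lemma 14.** *For all $h,h',y$,*

$$\mathrm{dist}(z,z')\le\mathsf{out}(z,h)+\mathsf{mid}_{B,B'}(h+h')+\mathsf{in}(z',h'),\tag{2}$$

$$G_z(y)\le\mathsf{out}(z,h)+\Gamma_B(h,y).\tag{3}$$

*Conversely, let $\pi$ be a shortest monotone path from $z$.*

- *If $\pi$ ends at $z'$ and meets no box in between, its cost is at least the right side of (2) for some $|h|\le h_B$ and $|h'|\le h_{B'}$.*
- *If $\pi$ meets no box after $z$ and ends in a row $y>x_B^++M$ and a column beyond $p_B^+$, its cost is at least the right side of (3) for some $|h|\le h_B$.*

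*Proof.* In each inequality, the terms involving $V$ and the terms involving $U$ concatenate to alignments with the same prefix of $Q^\infty$. Fact 5 and the triangle inequality give (2) and (3). If that prefix has negative length, the bounds are trivial.

*Finding synchronized vertices.* For the converse, consider the first vertex of $\pi$ with row at least $x_B^+$ and column at least $p_B^+$. It lies in the closed product of the two gaps that follow $B$, since otherwise $\pi$ would have met a neighbouring box.

Extend this product by $M$ on all sides to a defect-free *zone*. The path has at least $M$ edges, so Lemma 11(b) gives a synchronized vertex $u=(x_u,p_u)$ of $\pi$ in this zone. Define $h$ by

$$hq=(x_u-x_B^+)-(p_u-p_B^+).$$

If $z=(x_B^+,p)$ is on the bottom side, the part of $\pi$ up to $u$ is a path from $(0,p)$ to $(x_u-x_B^+,p_u)$ in the graph of $Q^\infty$ and $U$. A zero-cost diagonal joins its end to $(hq,p_B^+)$. So this part costs at least $\mathsf{out}(z,h)$. The right side is symmetric.

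If $\pi$ ends at $z'$, choose $u'$ in the zone before $B'$ in the same way, taking $u'=u$ if the zones coincide. Define $h'q=(x_{B'}^--x_{u'})-(p_{B'}^--p_{u'})$. The part after $u'$ costs at least $\mathsf{in}(z',h')$.

*The remaining part.* Apply Lemma 12 to the part from $u$ to $u'$, or from $u$ to the end. Move the synchronized endpoints of the two resulting alignments along zero-cost diagonals to the cluster boundaries. The cost of this part is then at least $\mathsf{mid}_{B,B'}(h+h')$ in the first case. It is at least $\Gamma_B(h,y)$ in the second case, with $L=p_u-p_B^++|S|$.

*Bounding $h$.* Let $X$ be a fragment in the definition of $\mathsf{out}$ or $\mathsf{in}$. For $h\ge0$, the function $\delta_E(X,Q^h)-(hq-|X|)$ is nonnegative, nonincreasing, convex and integer-valued. At $h=\lceil|X|/q\rceil$, its value is $O(q+a+b)$. It is therefore constant from $h_B$ on.

So moving $h$ one step towards $[-h_B..h_B]$ lowers $\mathsf{out}$ by exactly $q$. It raises the other terms by at most $q$. The same applies to $h'$. ∎

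**Lemma 15.** *After $\tilde O(k^3q^2)$ preprocessing shared by all bands, the following holds for $|h|=O(k/q)$. We can evaluate $\mathsf{mid}_{B,B'}(h)$ in $\tilde O(1)$ time, and $\Gamma_B(h,y)$, up to value $k$, in $\tilde O(k^{1/3})$ time.*

We prove this in Section 4.1.

*Proof of Lemma 10.* For a boundary vertex $z$ of $B$, let $\mathsf{loc}_z(y)=G_z(y)$ for $y\le x_B^++M$. These values are $O(k^{1/3})$ by (1) and (★), so LV finds them in $O(k^{2/3})$ time.

If $z=(x_B^+,p)$ is on the bottom side, extend $\mathsf{loc}_z$ to the following row gap, where $G_z(y)=\beta_p(y-x_B^+)$. The functions $\beta_p$ are tabulated in Section 4.1. Elsewhere, $\mathsf{loc}_z=\infty$.

Process the boxes of the band in decreasing lexicographic order. For $|h|\le h_B$, exits $z$ and entries $z'$ of $B$, compute the following step functions up to value $k$:

$$H_{B,h}=\min\Big(\Gamma_B(h,\cdot),\ \min_{B'\succ B,\ |h'|\le h_{B'}}\big(\mathsf{mid}_{B,B'}(h+h')+H'_{B',h'}\big)\Big),$$

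$$G^{\rm out}_z=\min\Big(\mathsf{loc}_z,\ \min_h\big(\mathsf{out}(z,h)+H_{B,h}\big),\ \min_{v}\big(\mathrm{dist}(z,v)+G^{\rm in}_{v}\big)\Big),$$

$$G^{\rm in}_{z'}=\min\Big(\mathsf{loc}_{z'},\ \min_z\big(\mathrm{dist}(z',z)+G^{\rm out}_z\big)\Big),\qquad H'_{B,h}=\min_{z'}\big(\mathsf{in}(z',h)+G^{\rm in}_{z'}\big).$$

Here $v$ ranges over the side facing $z$ of the adjacent box below or to the right, if that box meets the band.

*Correctness.* By (2), (3) and induction, $G^{\rm in}$ and $G^{\rm out}$ never underestimate the true profiles.

Let $\pi$ be a solution from Lemma 13 that lies in this band and ends in row $y$. We claim that, wherever $\pi$ enters or leaves a box, the corresponding function at $y$ is at most the remaining cost of $\pi$. We argue backwards along $\pi$.

After entering a box, the path either ends there, which $\mathsf{loc}$ covers, or leaves through an exit. After it leaves $B$, there are four cases.

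1. The next box shares a cluster with $B$. It is then adjacent, and the term with $v$ applies.
2. The next box is $B'\succ B$. Lemma 14 applies.
3. There is no next box, and either $y\le x_B^++M$ or $\pi$ ends in a column at most $p_B^+$. In the latter case, $\pi$ leaves through the bottom side and ends in the following gap. So $\mathsf{loc}$ applies.
4. Otherwise, the last part of Lemma 14 applies.

This proves the claim. Compute the backward functions symmetrically. At each boundary vertex in $\Omega$, compare the two directions in $O(k)$ time, and output the diagonal of the first solution found. The path $\pi$ is longer than a box, so it enters or leaves one, and a solution is detected there.

*Time.* Every minimum is an application of Lemma 8(b). The matrix of $\mathsf{mid}$ is Monge by convexity, after reversing the order of $h'$.

In $\mathsf{out}$ and $\mathsf{in}$, negative powers of $Q$ can be omitted, again by the Lipschitz argument. The remaining values are distances between two sides of a rectangle. For example, $\mathsf{out}((x_B^+,p),h)$ is the distance from $(0,p)$ to $(hq,p_B^+)$ in the graph of $Q^\infty$ and $U$.

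Every rectangle used for $B$ has area $O((a+b)q^2k)$. This includes those between adjacent boxes, which are $O(k)$ apart because both meet the band.

The boundary vertices of $B$ thus cost $\tilde O((a+b)q^2k)$. The steps of all $\Gamma_B(h,\cdot)$ are found by binary search in $\tilde O(h_Bk\cdot k^{1/3})$ time. A pair $B\prec B'$ costs $\tilde O((h_B+h_{B'})k)$, and each box is in at most $k^{1/3}$ pairs.

So a box costs $\tilde O(ab\,k^{5/3})$. The products $ab$ sum to $O(k^2)$ over all bands. ∎

### 4.1 Proof of Lemma 15

Run LV against $Q^\infty$, with threshold $O(k)$, from the end of every row cluster and from each of the $O(kq^2)$ columns in clusters. This takes $O(k^3q^2)$ time and gives access to $A$, $\beta$ and both terms of $\mathsf{mid}$.

The value $\mathsf{mid}(h)$ is $O(k)$. So its minimizer satisfies $|gq-(p_{B'}^--p_B^+)|=O(k)$, and convexity lets us find it by binary search.

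For $\Gamma_B$, put $x=x_B^+$ and $p=p_B^+$, and assume $y\ge x$. Only the window $|L+hq-(y-x)|\le k$ matters.

*Row $y$ lies in a cluster.* By (1) and (★), the function $\beta_p$ takes $O(k^{1/3})$ values not exceeding $k$ in this window. For each of them, one range-minimum query on $A_x(y,\cdot)$ suffices. We build a range-minimum structure of size $O(k)$ for each of the $O(k\cdot kq^2)$ pairs $(x,y)$.

*Row $y$ lies in a gap.* A shortest path defining $A_x(y,L')$ has a synchronized vertex after its last defect. This follows from Lemma 11(b), or holds at its start if $y$ is in the gap following $x$. Following that diagonal to row $y$ gives

$$A_x(y,L')=\min_{L''\equiv\varphi(y)\ (\mathrm{mod}\ q)}\big(A_x(y,L'')+|L'-L''|\big).$$

Since $\beta_p$ is 1-Lipschitz, we may restrict $L$ to $\theta+gq$, where $\theta$ is the phase of $y$.

As a function of $g$, the term $A_x$ is convex with integer slopes in $[-q..q]$. It has at most $2q+1$ linear pieces, which binary search finds. On a piece of slope $\sigma$, we need a range minimum of $g\mapsto\beta_p(\theta+gq)+\sigma g$, which has $O(k)$ linear pieces. Preparing all triples $(p,\theta,\sigma)$ takes $\tilde O(k^2q^2)$ time. ∎

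## 5 Long-Period Case of PeriodicCut

**Lemma 16.** *If $q>k^{1/3}$, PeriodicCut can be solved with constant probability in $\tilde O(k^{11/3})$ time in the PILLAR model.*

Fix constants $c_1\ll c_2\ll c_3$, and let

$$N=\lceil k/q\rceil=O(k^{2/3}),\qquad\Delta=Nq,\qquad\kappa=c_2k,\qquad\Lambda=c_3kq.$$

In this section, *band* $j$ consists of the $O(N)$ rails $\ell$ with $|\ell-jN|\le c_1k/q$. We index them by $\ell-jN$. Their ports have diagonals within $O(k)$ of $j\Delta$. All synchronized vertices of a solution lie on the rails of one band. If $q>c_1k$, a band is a single rail.

Choose a row $r$ of $\Omega$ and a residue $\rho$ modulo $\Lambda$ uniformly at random. We look for solutions through a port of row $r$, so the cut lies in $[r-m..r]$.

**Checkpoints and pieces.** We define marks afresh. A defect $t$ of $V$ gives *row marks* $t$ and $t-m$, and a defect $t$ of $U$ gives *column marks* $t$ and $t-m$. We add $k$ row marks at each of $r-m$ and $r$.

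The *row checkpoints* are $r-m$, $r$, and the integers in $(r-m+\kappa..r-\kappa)$ that are congruent to $\rho$ and within $2\Lambda$ of a row mark. The *column checkpoints* are the integers congruent to $\rho$ within $2\Lambda$ of a column mark. In band $j$, we place a column mark or checkpoint $t$ at $t-j\Delta$, so that both kinds lie on one axis.

A *chunk* is an interval shorter than $2\Lambda$ between consecutive checkpoints of one kind. Its *weight* is the number of marks of its own kind within distance $\Lambda$. It is *dominant* in band $j$ if its weight exceeds $k^{2/3}(1+b')$, where $b'$ counts the marks of the other kind within distance $5\Lambda$.

Two chunks of different kinds within distance $\kappa$ cannot both be dominant. A column chunk within $5\Lambda$ of $r-m$ or $r$ is not dominant, because of the added marks.

In band $j$, delete checkpoints in the following order:

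1. column checkpoints outside $[r-m..r]$;
2. checkpoints within $\kappa$ of a dominant chunk of the other kind;
3. column checkpoints within $\kappa$ of a surviving row checkpoint.

The survivors $r-m=t_0<\dots<t_g=r$ are more than $\kappa$ apart. They divide $[r-m..r]$ into *pieces*. Every dominant chunk in this range is a piece.

Each checkpoint has an *early line* and a *late line*. For a row checkpoint at $t$, these are rows $t$ and $t+m$. For a column checkpoint placed at $t$, they are columns $t+j\Delta$ and $t+j\Delta+m$.

A piece $[t_{i-1}..t_i]$ has three matrices indexed by the rails of the band.

- $\mathbf S_i$ holds the distances from the ports on the early line of $t_{i-1}$ to those on the early line of $t_i$.
- $\mathbf E_i$ holds the corresponding distances for the late lines.
- $\mathbf C_i[\ell,\ell']$ is the minimum of $G_z(x+m)+F_{z'}(x)$ over $x\in[t_{i-1}+\kappa..t_i-\kappa]$. Here $z$ is port $\ell$ on the late line of $t_{i-1}$, and $z'$ is port $\ell'$ on the early line of $t_i$.

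The matrices $\mathbf S_i$ and $\mathbf E_i$ are Monge, because their ports lie in rail order on two sides of a rectangle. Let

$$\mathbf C=\min_i\ \mathbf E_1\otimes\dots\otimes\mathbf E_{i-1}\otimes\mathbf C_i\otimes\mathbf S_{i+1}\otimes\dots\otimes\mathbf S_g.$$

The band *accepts* if $\mathbf C[\ell,\ell]\le k$ for a rail $\ell$ whose port in row $r$ lies in $\Omega$.

**Lemma 17.** *If band $j$ accepts, there is a solution within $O(k)$ of diagonal $j\Delta$. If a solution exists, some band accepts with constant probability.*

*Proof.* Let $z$ be port $\ell$ of row $r$. By the triangle inequality, $\mathbf C[\ell,\ell]\ge F_z(x)+G_z(x+m)$ for some $x\in[r-m..r]$. This proves the first claim.

Fix a solution, its cut $x$ and its band $j$. By Observation 9, with constant probability $r$ is a good row more than $\kappa$ away from $x$ and $x+m$.

Independently, with probability $1-O(kq)/\Lambda\ge1/2$, two further conditions hold. No bad row or column is congruent to $\rho$ or $\rho+m$ modulo $\Lambda$. Also, $x$ is not within $\kappa$ of $\rho$ or $\rho-j\Delta$ modulo $\Lambda$.

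The solution then visits, in order, ports on the early lines of all checkpoints after $x$ and on the late lines of all checkpoints before $x$. So band $j$ accepts. ∎

Call a piece *long* if its length is at least $2\Lambda$, and *short* otherwise. A short piece is *active* if marks of both kinds lie within $9\Lambda$ of it. For an active piece, let $a,b\ge1$ count these row marks and column marks.

**Lemma 18.**

- *(a) A long piece has $\mathbf S_i[\ell,\ell']=\mathbf E_i[\ell,\ell']=q|\ell-\ell'|$ and $\mathbf C_i=0$. No two long pieces are adjacent.*
- *(b) A short inactive piece of band $j$ is also a piece of bands $j\pm1$, with the same matrices.*
- *(c) Over all active pieces of all bands, $\sum ab=O(k^3/N)$.*
- *(d) Let $w-1$ count the marks within $\kappa$ of an active piece that is not a dominant chunk. Then $w^2=O(k^{2/3}ab)$.*

*Proof.* (a) A mark within $\Lambda/2$ of the piece would create a checkpoint inside it, at least $\Lambda/2$ from both ends. That checkpoint cannot have been deleted, since deleted checkpoints in $[r-m..r]$ lie in a dominant chunk or within $\kappa$ of a survivor.

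So both strings are defect-free around the piece, which gives the matrices. Every checkpoint has a mark within $2\Lambda$, so two long pieces cannot be adjacent.

(b) Such a piece is a chunk with no checkpoint of the other kind within $7\Lambda$. Changing the band shifts the other string by $\Delta$, a multiple of $q$, inside a defect-free region.

(c) A pair of marks is within distance $20\Lambda$ in $O(\Lambda/\Delta)=O(k/N)$ bands. In each of them, it is counted by $O(1)$ pieces.

(d) Every mark counted by $w$ contributes to the weight of one of $O(1)$ chunks that overlap the piece. None of these chunks is dominant. So there are $O(\min(a,k^{2/3}b))$ such row marks and $O(\min(b,k^{2/3}a))$ such column marks. The square of either bound is $O(k^{2/3}ab)$. ∎

The next two lemmas are proved in Sections 5.1 and 5.2.

**Lemma 19.** *Let $q\le c_1k$. After $\tilde O(k^3)$ preprocessing, an entry of $\mathbf S_i$ or $\mathbf E_i$ of a short piece can be computed in $\tilde O(ab)$ time. Here $a,b\ge1$ bound the numbers of row and column marks within $\kappa$ of the piece.*

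**Lemma 20.** *Fix a chunk of weight $w$, and consider all bands in which it is both dominant and an active piece. In total time $\tilde O(k^2w^{5/3})$, we can compute, for all these bands, the profiles used by $\mathbf C_i$ and the diagonal entries of $\mathbf S_i$ and $\mathbf E_i$.*

*Proof of Lemma 16.* We first compute the matrices of all active pieces.

Consider a piece that is not a dominant chunk, with $w$ as in Lemma 18(d). By (1), the required profile values and diagonal entries are $O(w)$. LV finds them in $O(Nw^2)$ time. This sums to $O(k^{11/3})$ by Lemma 18(c,d).

The chunk weights sum to $O(k)$. So Lemma 20 handles all dominant chunks in $\tilde O(k^{11/3})$ time.

An entry of $\mathbf C_i$ is obtained by merging two profiles in $O(a+b)$ time. Off-diagonal entries of $\mathbf S_i$ and $\mathbf E_i$ exist only if $q\le c_1k$, and Lemma 19 computes them. Together, these take $\tilde O(N^2\sum ab)=\tilde O(k^3N)$ time.

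Now sweep over the bands, keeping the pieces in a balanced tree. A node stores the triple obtained from its children as

$$(\mathbf S\otimes\mathbf S',\quad\mathbf E\otimes\mathbf E',\quad\min(\mathbf C\otimes\mathbf S',\ \mathbf E\otimes\mathbf C')).$$

The root thus holds the matrix $\mathbf C$ of the band. An update takes $\tilde O(N^2)$ time by Lemma 8(c).

Start with a band in which all column marks lie far beyond $r$. LV and Lemma 19 initialize the tree in $\tilde O(k^3)$ time. By Lemma 18(a,b), the number of updates between consecutive bands is proportional to their number of active pieces.

We visit only the $O(k^3/N)$ bands in which a row mark and a column mark are within $21\Lambda$. In each, we locate the changes by binary search around these pairs. In all other bands, the tree is unchanged. So is the set of rail indices whose ports in row $r$ lie in $\Omega$, because $r$ and the sentinels are marked.

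The sweep takes $\tilde O(k^3N)=\tilde O(k^{11/3})$ time. We output $j\Delta$ for the first accepting band $j$, which is correct by Lemma 17. ∎

### 5.1 Proof of Lemma 19

By symmetry, assume $b\le a$. We perform the preprocessing for both strings.

*Preprocessing.* Work in the graph of $V$ and $Q^\infty$. The *window* of column $s$ consists of the rows within $K$ of $\min\{x:\varphi(x)\ge s\}$, for a sufficiently large $K=O(k)$.

For every dyadic interval of columns of length $O(\Lambda)$, we prepare a table between the windows at its two ends. For length $\lambda\le K$, use Klein's structure, built in $\tilde O(k\lambda)$ time. For a longer interval, multiply the tables of its halves in $\tilde O(k^2)$ time.

Each table is Monge and never underestimates a distance. It is exact when a shortest path stays in the windows.

For each $\lambda$, only $O(k(1+k/\lambda))$ intervals involve a defect. The others give at most $q=O(k)$ distinct tables, determined by their phase. The total time is $\tilde O(k^3)$.

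*Query.* Let $f$ be the distance from the source port. The *offset* of a vertex is the absolute difference between its diagonal and that of the source. Its *excess* is $f$ minus the offset, in the spirit of [14]. Excess never decreases along a shortest path.

We can reach the target by following the source's rail and then moving along the target line. By (1), the target has excess at most $W=O(a+b)$ and distance at most $K'=O(k)$. We take $K$ large compared with $K'$.

The fragment of $U$ between the two ports splits into $\tilde O(b)$ parts. Each part is a single letter, or a defect-free fragment that $\psi-j\Delta$ maps to a dyadic interval.

For a single letter, a table entry depends only on the length of a fragment of $V$ and on whether the letter occurs in it. We answer this in $\tilde O(1)$ time from occurrence lists for $Q$ and for the defects.

Process the parts from left to right. In each boundary column, we keep $O(W)$ *generators*. For each $e\in[0..W]$ and each side of the source's diagonal, the generator is the vertex of smallest offset $\delta\in[0..K'-e]$ with $f\le\delta+e$, if there is one. We give it the value $\delta+e$. The condition is monotone in $\delta$, since $f$ is 1-Lipschitz.

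Every vertex of this column with excess at most $W$ and $f\le K'$ is reached optimally by walking along the column from a generator. A shortest path to such a vertex in the next boundary column crosses the current one at such a vertex.

Insert the generators into the envelope of Lemma 8(a) for the next table. The envelope never underestimates $f$, and it is exact at vertices with excess at most $W$ and $f\le K'$. Binary search therefore finds all the next generators in $\tilde O(W)$ time.

The last envelope gives the answer. The total time is $\tilde O(bW)=\tilde O(ab)$. ∎

### 5.2 Proof of Lemma 20

Treat the early and late lines, and the two directions, separately. We describe the forward direction.

*Reference and requests.* For a row chunk with lines $y<y'$, let $X=V[y..y')$ and $Y=Q^\infty[\varphi(y)..\infty)$. For a column chunk with lines $p<p'$, let $X=Q^\infty[\psi(p)..\psi(p'))$ and $Y=U[p..\infty)$. Extend $Y$ to the left arbitrarily.

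We call $(X,Y)$ the *reference*. Let $f$ be the distance from $(0,0)$ in its graph, and let $G$ be the profile of $(0,0)$. Then $|X|=O(kq)$ and $G(|X|)\le w=O(k)$.

Each relevant band and each of its rails give a *request* $i$, whose source is the rail's port on the first line. The request ends at the row of the rail's port on the second line. Write $f_i$ and $G_i$ for its distances and profile.

On the diagonals within $O(w)$ of the source, the strings of the request arise from the reference by at most $b_i$ known edits, where $b_i\ge1$. These edits come from defects of the other string. Dominance gives $b_i=O(w/k^{2/3})=O(w^{1/3})$.

At corresponding vertices and rows, $f_i$ and $G_i$ differ from $f$ and $G$ by $O(b_i)$. All the values we want are at most $2w$.

A mark is within $O(\Lambda)$ of the chunk for $O(k)$ rails, and a rail belongs to $O(1)$ bands. Every request has such a mark, since the piece is active. Hence

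$$\textstyle\sum_ib_i=O(k^2).\tag{4}$$

*Segments.* Let $s=\lceil w^{2/3}\rceil$ and

$$\Phi(y)=wG(y)+\sum_{|d|\le2w}\min(f(y,y+d),2w+1).$$

This function is nondecreasing, is $O(w^2)$, and grows by $O(w)$ per row. Split the rows of $X$ into $O(w^{1/3})$ *segments*, on each of which $\Phi$ grows by $O(ws)$.

We advance all requests together, one segment at a time. At the corresponding row of request $i$, we keep the values of $f_i$ that are at most $2w$.

A segment is *dirty* for a request if one of the request's edits lies within $10w$ of it. Passing to the next rail moves a defect by $q$ positions in the reference. So a segment of length $L$ is dirty for $O(k(L/q+N))$ requests. The total number of dirty pairs is

$$O\big(k(|X|/q+w^{1/3}N)\big)=O(k^2).$$

*Dirty segments.* Run LV from the stored row. Activate each diagonal at its stored cost, and retire it when it reaches the last row of the segment.

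The work on a diagonal is one plus the growth of $\min(f_i,2w+1)$ along it. This exceeds the growth in the reference by $O(b_i)$. A dirty pair therefore costs $O(ws+wb_i)=O(w^{5/3})$. It yields both the next stored row and the profile on the segment.

*Other segments.* Let $[y..y']$ be a segment that is not dirty for request $i$. On the relevant diagonals, the two graphs coincide there up to translation, so we use reference coordinates. Let $v_i[d]$, for $|d|\le3w$, be the stored row, with $\infty$ for values above $2w$.

Both $G$ and $G_i$ grow by at most $c_4s$ on the segment, for a constant $c_4$. Let $R[d,t]$ be the distance from $(y,y+d)$ to row $t$, capped at $c_4s$. Since $v_i[d]\ge G_i(y)$, the cap is harmless:

$$G_i(t)=\min_d\big(v_i[d]+R[d,t]\big)\qquad\text{for }t\in[y..y'].\tag{5}$$

Call $(d,t)$ an *event* if $R[d,t]>R[d,t-1]$. There are $O(ws)$ events, and we sort them by $t$. *Sample* the rows $y$ and $y'$, and the rows $t-1$ and $t$ of every $s$-th event. This gives $O(w)$ samples.

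The *targets* are the sampled rows and the vertices of row $y'$ on the diagonals $[-3w..3w]$. For a sampled row $\tau$, let $D[d,\tau]=R[d,\tau]$. For a vertex $\tau$, let $D[d,\tau]$ be its distance from $(y,y+d)$, or $\infty$ if that exceeds $2w$.

LV computes $R$ and $D$ in $\tilde O(w^3)$ time per segment, independently of the requests. We need those entries of $v_i\otimes D$ that are at most $2w$.

We reduce the size of the entries by subtracting a reference solution, as in [3]. Write $f(\tau)$ for the reference distance from $(0,0)$ to $\tau$, and set

$$v'_i[d]=v_i[d]-f(y,y+d),\qquad D'[d,\tau]=f(y,y+d)+D[d,\tau]-f(\tau)\ge0.$$

The finite entries of $v'_i$ have absolute value $O(b_i)$. So do the wanted entries $f_i(\tau)-f(\tau)$ of $v'_i\otimes D'$. Entries of $D'$ above $O(b_i)$ can thus be replaced by $\infty$.

Group the requests by the power of two $b$ with $b\le b_i<2b$. By (4), a group has $O(k^2/b)$ members.

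A min-plus product whose finite entries have absolute value $O(b)$ costs $\tilde O(b)$ times an ordinary matrix product [1]. A $w^{3/2}\times w$ matrix can be multiplied by a $w\times w$ matrix with $O(w^{2.797})=O(w^{17/6})$ arithmetic operations [13]. So a group costs

$$\tilde O\left(b\Big(\frac{k^2}{b\,w^{3/2}}+1\Big)w^{17/6}\right)=\tilde O(k^2w^{4/3})$$

per segment. This gives the next stored rows and the profiles at the samples.

It remains to locate the steps of $G_i$ between consecutive samples $t_1<t_2-1$. Only $O(s)$ such pairs have $G_i(t_1)<G_i(t_2)$, and each has fewer than $s$ events in $(t_1..t_2]$.

A diagonal without an event there contributes a constant to (5), which is at least $G_i(t_2)$. So, on this interval, $G_i$ is the minimum of $G_i(t_2)$ and the contributions of the diagonals with events. A sweep with a heap finds it in $\tilde O(s)$ time. This adds $\tilde O(w+s^2)=\tilde O(w^{4/3})$ per request and segment.

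There are $O(w^{1/3})$ segments, $O(k^2)$ requests and $O(k^2)$ dirty pairs. The total time is $\tilde O(k^2w^{5/3})$. ∎

*Proof of Theorem 3.* Apply Lemma 7, and solve each instance by Lemma 10 or Lemma 16. Test the $O(k^{5/3})$ resulting diagonals in $\tilde O(k^2)$ time each. A constant number of repetitions raises the success probability to $1/2$. ∎

## 6 Reporting Version

Our construction combines four independent choices: a special letter of the pattern, one of the text, the rotation, and a local offset. The first two come from an example for mismatches in [6]. Progression-free sets were used for a related lower bound in [2].

*Proof of Theorem 2.* Let $s$ be large, and set $k=11s-6$, $R=10s^3$ and $L=R^2$. The set $\Sigma=\{i+2si^2:1\le i\le s\}\subseteq[1..3s^3]$ has no nontrivial three-term progression. Put

$$A=4L+\Sigma,\qquad B=6L+R\Sigma,\qquad E=R\Sigma.$$

Choose $D\subseteq[1..s]$ of size at least $s/3$ whose arithmetic progressions all have length $O(\log s)$. A uniformly random subset has these properties with positive probability. Let $g_i=\mathtt d$ for $i\in D$, and $g_i=\mathtt c$ otherwise.

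Let $X$ consist of $L-2s$ factors, numbered $0,1,\dots$ from the right. Factor $e$ is $\mathtt{ab}$ if $e\in E$, and $\mathtt{abc}$ otherwise. Thus $X$ has $s$ occurrences of $\mathtt{ba}$, which we call *breaks*. Define

$$Y=\mathtt z\,\mathtt f^{5k}\,\mathtt 0\,\mathtt f^{5k},\qquad Q=(\mathtt{abc})^L\,\mathtt{ab}g_1\cdots\mathtt{ab}g_s\,Y,\qquad \hat Q=X\,(\mathtt{ab}{\star})^s\,\mathtt{abd}\,{\star}^{7s-3}\,Y.$$

The strings $Q$ and $\hat Q$ have the same length $q$. Number blocks of length $q$ from 0. Obtain $P$ from $\hat Q\,Q^{10L-1}$ by replacing $\mathtt 0$ with $\mathtt 1$ in the blocks of $A$. Obtain $T$ from $Q^{15L}$ by doing the same in the blocks of $B$. Neither $\star$ nor $\mathtt{ba}$ occurs in $T$. We claim that

$$\mathsf{CircOcc}_k(P,T)=\{(b-a)q+3(L-s-1+i-e):a\in A,\ b\in B,\ e\in E,\ i\in D\}.\tag{6}$$

*Every occurrence has this form.* Fix an alignment of cost at most $k$. Some $\mathtt z$ is matched, so all its diagonals are within $k$ of one multiple $jq$ of $q$.

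The occurrence contains all blocks of $B$. The differences $b-a$ are distinct modulo $10L$, so at most one pair of letters $\mathtt 1$ is matched. The other letters $\mathtt 1$ need at least $2s-2$ edits.

Each of the $8s-3$ stars needs an edit. So does each break that the rotation does not split. All these edits are distinct, because the runs of $\mathtt f$ keep the letters $\mathtt 1$ away from stars and breaks.

Their number is at least $(2s-2)+(8s-3)+(s-1)=k$. Hence the rotation splits the break after some factor $e\in E$, we have $j=b-a$ for a matched pair, and there are no other edits.

The letter $\mathtt d$ of $\hat Q$ is therefore matched with some $g_i$, $i\in D$, in block $j$. Each star before it is substituted, since $\mathtt{ba}$ does not occur in $T$.

At an intact break, the outer letters of $\mathtt{abab}$ are matched. Their distance in $T$ is 2, 3 or 4, and it is congruent to 1 modulo 3, so it is 4. The occurrence thus starts exactly $3e+3s+2$ letters before $g_i$, as in (6).

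*Every such position is an occurrence.* Use the alignment just described. Align the last $7s-3$ stars with the $3(s-i)$ letters after $g_i$, and continue block by block. Finally, align the remaining prefix of $X$ with the start of block $j+10L$, using one insertion per intact break. The cost is exactly $k$.

*Counting chains.* The set (6) has $\Omega(s^4)$ elements and contains no two consecutive integers. So every interval chain inside it is an arithmetic progression.

The parameters $i,e,a,b$ act at separated scales. For three consecutive terms of a progression, the second difference therefore vanishes in each parameter. Since $\Sigma$ is progression-free, $a$, $b$ and $e$ are constant, and the values of $i$ form a progression in $D$.

Each chain thus has $O(\log s)$ elements, and $\Omega(k^4/\log k)$ chains are needed. ∎

## 7 $k$-Edit CPM in Other Settings

Theorem 3 can replace the decision algorithm in the applications of [8, Section 6]. With repetition, the PILLAR implementations collected there give the following bounds with high probability. Here $\tilde O$ hides factors polylogarithmic in the total length of the strings.

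- For fragments of a preprocessed string, or for strings in a dynamic collection, the time is $\tilde O((n/m)k^{11/3})$.
- For strings given by straight-line programs of sizes $g_T$ and $g_P$, it is $\tilde O(g_P+g_Tk^{11/3})$.
- In the quantum model, it is $\tilde O((n/\sqrt m)k^{11/3})$.
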